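\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\iGL}{\mathit{GL}}
\newcommand{\JL}{\mathrm{JL}}

\begin{document}
\title{A short proof of the Jacquet-Langlands transfer\\
of simple supercuspidal representations}
\author{Claude}
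\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imai and Tsushima which
determines the Jacquet-Langlands transfer of the simple supercuspidal
representations of $\iGL_m(D)$, in any characteristic.
We obtain it by averaging the character relation over a single coset of
a pro-$p$ Iwahori subgroup.
\end{abstract}

\section*{Introduction}
Let $D$ be a central division algebra of dimension $r^2$ over a
non-archimedean local field $K$ whose residue field has characteristic
$p$, and let $n=mr$.
The essentially square-integrable representations of $\iGL_m(D)$ and of
$\iGL_n(K)$ are matched by the local Jacquet-Langlands correspondence
(LJLC), which is defined by a relation between characters.
Both groups have simple supercuspidal representations
(cf.~\cite{GR}), written $\pi_{D,m,\eta}$ and $\pi_{K,n,\eta}$,
which are indexed by the same triples $\eta=(\zeta,\chi,c)$.
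Imai and Tsushima prove in \cite[Theorem 3.5]{IT} that the LJLC
sends $\pi_{D,m,\eta}$ to $\pi_{K,n,\eta}$.

If $n$ is prime to $p$, these representations belong to the
essentially tame case treated in \cite{BHet}.
Totally ramified representations with $p$ odd and $n$ a power of $p$
are treated in \cite{BHwild}.
The works \cite{SS} and \cite{Do} describe the LJLC on
all inertial classes, but an inertial class does not see the parameter $c$.

Two proofs of the theorem are given in \cite{IT}.
Both first show that the representation corresponding to
$\pi_{K,n,\eta}$ is simple supercuspidal.
This step rests on the preservation of conductors and
supercuspidality in \cite{ABPS}, and on the classification of the
supercuspidal representations of $\iGL_m(D)$ in \cite{SS4}.
The first proof then finds the parameters from character values on two
families of elements, using Gauss sums and identities for generalized
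Kloosterman sums.
The second finds them from Godement-Jacquet local constants, using
their invariance under the LJLC and the formula of \cite{BF}.

In this paper, we prove the theorem without any of these tools.
Apart from the existence of the LJLC, we need only the admissibility of
irreducible representations and the local constancy of their
characters on the regular set.
Let $U^1 \supset U^2 \supset \cdots$ be the standard filtration of a
pro-$p$ Iwahori subgroup, and let $\varphi$ be the prime element used
to define $\pi_{D,m,\eta}$.
On the coset $\varphi U^1$, the character of an \emph{arbitrary}
irreducible representation is its trace on the $U^N$-fixed vectors,
as soon as these are non-zero.
Hence we can average the character relation over this coset while knowing
nothing about the transferred representation.
This one average shows that it is simple supercuspidal, and
gives $\zeta$ and $c$ at the same time.

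Several ideas come from earlier work.
The coset $\varphi U^1$ and the matching of its elements by companion
matrices (Lemma \ref{match}) are used in \cite{IT} to find $c$, after
the other steps are complete.
Recognizing a representation from its character on very regular elements
is an idea of Henniart \cite{He}, developed for tame supercuspidal
representations in \cite{CO}.
The proof of Proposition \ref{char} is an explicit case of Howe's
method of partial traces (\cite{Ho}, cf.~\cite{Ko}), combined with the
usual bound on the level of a fundamental stratum
(cf.~\cite[\S 12]{BHbook}).
A related formula for the discrete series of $\iGL_n(K)$ at minimal
elements is obtained from type theory in \cite[XII.4]{BS}.
The intertwining argument in Section \ref{Rep} is classical
(cf.~\cite{Ca}, \cite[\S 15]{BHbook}).
We give full proofs of the statements we need from these methods.

In Section \ref{Rep}, we recall the representations and check that they
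are irreducible.
In Section \ref{Char}, we compute characters on $\varphi U^1$.
In Section \ref{Transfer}, we prove the theorem of Imai and Tsushima
as Theorem \ref{mainthm}.

\section*{Notation}
We write $\cO_K$, $\fp_K$, $k$ and $v_K$ for the valuation ring of $K$,
its maximal ideal, the residue field and the normalized valuation, and
$x \mapsto \bar{x}$ for the reduction map.
The symbols $\cO_D$, $\fp_D$ and $k_D$ have the same meaning for $D$.
Let $q=|k|$, and let $\mu \subset K^{\times}$ be the group of
$(q-1)$-st roots of unity.
The set $T=\mu \cup \{0\}$ maps bijectively onto $k$.
We choose a uniformizer $\varpi$ of $K$, a non-trivial character $\psi$
of $k$, and a character $\psi_K$ of $K$ with
$\psi_K(x)=\psi(\bar{x})$ for $x \in \cO_K$.
The reduced trace and norm are written $\Trd$ and $\Nrd$, and $f_g$ is
the reduced characteristic polynomial of $g$.
The character group of an abelian group $X$ is written $X^{\vee}$.
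All representations are smooth and complex.

\section{Simple supercuspidal representation}\label{Rep}
In this section, we recall the construction in \cite[Section 1]{IT},
and show that the inducing character occurs only once.

Let $A=M_m(D)$ and $G=A^{\times}$, and fix
$\eta=(\zeta,\chi,c) \in \mu \times (k^{\times})^{\vee} \times
\bC^{\times}$.
Let $\varphi_D$ be a uniformizer of $D$ with $\varphi_D^r=\zeta\varpi$.
Conjugation by $\varphi_D$ induces a generator of
$\mathrm{Gal}(k_D/k)$. We put
\[
 \varphi=\begin{pmatrix} 0 & I_{m-1} \\ \varphi_D & 0 \end{pmatrix}
 \in G.
\]
Then $\varphi^n=\zeta\varpi$, so $f_{\varphi}(X)=X^n-\zeta\varpi$.
Let $\fA \subset M_m(\cO_D)$ be the order of matrices which are upper
triangular modulo $\fp_D$.
Its radical $\fP=\varphi\fA=\fA\varphi$ consists of those with
diagonal entries in $\fp_D$.
We put $\fP^i=\varphi^i\fA$ for $i \in \bZ$, and $U^i=1+\fP^i$ for
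$i \geq 1$. Since $\Nrd(\fA) \subset \cO_K$, we have
\begin{equation}\label{val}
 v_K(\Nrd y) \geq i \quad \textrm{for $y \in \fP^i$,
 with equality for $y \in \varphi^i \fA^{\times}$.}
\end{equation}

For an $\cO_K$-lattice $M \subset A$, let $M^*$ be its annihilator under
the perfect pairing $(x,y) \mapsto \psi_K(\Trd (xy))$.
We have $\Trd_{D/K}(\cO_D)=\cO_K$ and
$\Trd_{D/K}(\fp_D) \subset \fp_K$, so $\cO_D$ and $\fp_D$ are the
annihilators of each other in $D$.
Working entry by entry, we get $\fA^*=\fP$, and hence
$(\fP^i)^*=\fP^{1-i}$.
Thus, for $i \geq 1$, we have an isomorphism
\begin{equation}\label{dual}
 \fP^{-i}/\fP^{1-i} \xrightarrow{\sim} (U^i/U^{i+1})^{\vee};\
 \beta \mapsto \psi_{\beta}, \qquad
 \psi_{\beta}(1+y)=\psi_K(\Trd(\beta y)),
\end{equation}
which commutes with conjugation by $\varphi$.

We put $J=K(\varphi)^{\times}U^1=(\varphi^{\bZ} \times \mu) \ltimes U^1$.
As $\varphi$ fixes $\psi_{\varphi^{-1}}$, there is a unique character
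$\theta_{\eta}$ of $J$ such that
\[
 \theta_{\eta}(\varphi)=(-1)^{m-1}c, \qquad
 \theta_{\eta}(z)=\chi(\bar{z}) \ \ \textrm{for $z \in \mu$}, \qquad
 \theta_{\eta}|_{U^1}=\psi_{\varphi^{-1}}.
\]

\begin{definition}[{\cite[Definition 1.1]{IT}}]
The simple supercuspidal representation of $G$ attached to $\eta$ is
$\pi_{D,m,\eta}=\textrm{c-Ind}_J^G\, \theta_{\eta}$.
\end{definition}

\begin{lemma}\label{fixed}
For $i \in \bZ$, the elements of $\fP^i/\fP^{i+1}$ fixed under
conjugation by $\varphi$ are the classes of $t\varphi^i$ with $t \in T$.
\end{lemma}
\begin{proof}
Multiplying by $\varphi^{-i}$, we may assume that $i=0$.
The classes in $\fA/\fP \simeq k_D^m$ are represented by diagonal
matrices, and
\[
 \varphi \diag(d_1,\ldots,d_m) \varphi^{-1}
 =\diag(d_2,\ldots,d_m,\varphi_D d_1 \varphi_D^{-1}).
\]
So a class is fixed exactly when its $m$ components are equal and
invariant under $\mathrm{Gal}(k_D/k)$.
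\end{proof}

\begin{lemma}\label{intertw}
Let $i,j \geq 1$, $\beta \in \fP^{-i}$, $\gamma \in \fP^{-j}$ and
$x \in G$.
Assume that $\psi_{\beta}(u)=\psi_{\gamma}(x^{-1}ux)$ for all
$u \in U^i \cap xU^jx^{-1}$.
Then $\beta+\fP^{1-i}$ meets $x(\gamma+\fP^{1-j})x^{-1}$.
\end{lemma}
\begin{proof}
The assumption says that $\beta-x\gamma x^{-1}$ lies in
$(\fP^i \cap x\fP^jx^{-1})^*$, which equals
$\fP^{1-i}+x\fP^{1-j}x^{-1}$.
\end{proof}

For a representation $(\pi,V)$ of $G$, $i \geq 1$ and
$\beta \in \fP^{-i}$, we put
\[
 V(i,\beta)=\{ w \in V \mid \pi(u)w=\psi_{\beta}(u)w \
 \textrm{for all $u \in U^i$} \}.
\]

\begin{proposition}\label{irr}
The representation $\pi_{D,m,\eta}$ is irreducible and supercuspidal.
If $V$ is its space, then $V(1,\varphi^{-1})$ is a line on which $J$
acts by $\theta_{\eta}$.
\end{proposition}
\begin{proof}
We realize $V$ in the functions $h$ on $G$ with
$h(yx)=\theta_{\eta}(y)h(x)$ for $y \in J$, where $G$ acts by right
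translation.
Let $h_0 \in V$ be the extension of $\theta_{\eta}$ by zero.
It generates $V$, and $J$ acts on it by $\theta_{\eta}$.

Let $h \in V(1,\varphi^{-1})$ and $h(x) \neq 0$.
Computing $h(ux)=h(x \cdot x^{-1}ux)$ in two ways, we see that
Lemma \ref{intertw} applies with $i=j=1$ and
$\beta=\gamma=\varphi^{-1}$.
Hence $b_1x=xb_2$ for some $b_1,b_2 \in \varphi^{-1}+\fA$.
Take $l \in \bZ$ with $x \in \fP^l \setminus \fP^{l+1}$.
Then $\varphi^{-1}x-x\varphi^{-1} \in \fP^l$, that is,
$x \equiv \varphi x \varphi^{-1} \bmod \fP^{l+1}$.
By Lemma \ref{fixed}, we have $x \in t\varphi^l U^1 \subset J$ for some
$t \in \mu$.
Therefore $V(1,\varphi^{-1})=\bC h_0$.

A non-zero subrepresentation contains some $h$ with $h(1) \neq 0$.
It then contains the function
$x \mapsto \int_{U^1} \theta_{\eta}(u)^{-1}h(xu)\,du$, which lies in
$V(1,\varphi^{-1})$ and does not vanish at $1$.
So it contains $h_0$, and equals $V$.
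Finally, evaluation at $1$ is a smooth linear form on $V$, so $h_0$ is a
matrix coefficient. Its support $J$ is compact modulo the center, which
gives the supercuspidality.
\end{proof}

\section{Character on a coset}\label{Char}
In this section, $(\pi,V)$ is any irreducible representation of $G$,
and we compute its character on $\varphi U^1$.

An element $g \in G$ is called regular if $f_g$ is separable.
The regular elements form a dense open subset of $G$, since the
discriminant of $f_g$ is a non-zero polynomial function of $g$.
Recall that $\pi$ is admissible, and that the distribution
$f \mapsto \tr \pi(f)$ is given on the regular set by a locally constant
function $\Theta_{\pi}$, in any characteristic (\cite{HC}).
If $g$ is regular and normalizes all the $U^i$, then taking for $f$ the
characteristic function of $gU^i$ divided by its volume, we get
\begin{equation}\label{limit}
 \Theta_{\pi}(g)=\tr \bigl( g \bigm| V^{U^i} \bigr) \quad
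 \textrm{for all sufficiently large $i$.}
\end{equation}

\begin{lemma}\label{perm}
For $g \in \varphi U^1$ and $i \geq 1$, we have
\[
 \tr \bigl( g \bigm| V^{U^{i+1}} \bigr)
 =\sum_{t \in T} \tr \bigl( g \bigm| V(i,t\varphi^{-i}) \bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{dual}, $V^{U^{i+1}}$ is the direct sum of the $V(i,\beta)$ for
$\beta \in \fP^{-i}/\fP^{1-i}$.
Since $U^1$ acts trivially on $U^i/U^{i+1}$ by conjugation, $g$ maps
$V(i,\beta)$ onto $V(i,\varphi\beta\varphi^{-1})$.
Only the classes $\beta$ fixed by $\varphi$ contribute to the trace, and
Lemma \ref{fixed} lists them.
\end{proof}

\begin{proposition}\label{char}
Let $N \geq 1$ be an integer with $V^{U^N} \neq 0$. Then
\[
 \Theta_{\pi}(g)=\tr \bigl( g \bigm| V^{U^N} \bigr)
\]
for every regular $g \in \varphi U^1$.
\end{proposition}
\begin{proof}
Let $i \geq N$ and $\beta=t\varphi^{-i}$ with $t \in \mu$.
We claim that $V(i,\beta)=0$.
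Suppose not, and let $e \colon V \to V(i,\beta)$ be the $U^i$-equivariant
projection.
Take a non-zero $w \in V^{U^N}$.
Its translates span $V$, so $e(\pi(x)w) \neq 0$ for some $x \in G$.
This vector is fixed by $U^i \cap xU^Nx^{-1}$, so $\psi_{\beta}$ is
trivial on that group.
By Lemma \ref{intertw} with $j=N$ and $\gamma=0$, some element $y$ of
$\beta+\fP^{1-i}=t\varphi^{-i}U^1$ lies in $x\fP^{1-N}x^{-1}$.
Then \eqref{val} gives $-i=v_K(\Nrd y) \geq 1-N$, a contradiction.

Hence, for $i \geq N$, only the term $t=0$ remains in Lemma \ref{perm}.
As $V(i,0)=V^{U^i}$, the trace of $g$ on $V^{U^i}$ is independent of
$i \geq N$. We conclude by \eqref{limit}.
\end{proof}

Since $\Trd(\fA) \subset \cO_K$ and $\Trd(\fP) \subset \fp_K$, we have a
homomorphism
\[
 \alpha \colon U^1/U^2 \to k;\
 u \mapsto \overline{\Trd \bigl( \varphi^{-1}(u-1) \bigr)}.
\]
The characters $\psi_{t\varphi^{-1}}(u)=\psi(\bar{t}\alpha(u))$ of $U^1$
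for $t \in T$ are distinct by \eqref{dual}. We put
\[
 \tau_t(\pi)=\tr \bigl( \varphi \bigm| V(1,t\varphi^{-1}) \bigr)
 \quad \textrm{for $t \in T$}.
\]
Proposition \ref{irr} shows that
\begin{equation}\label{tau}
 \tau_1(\pi_{D,m,\eta})=(-1)^{m-1}c.
\end{equation}

\begin{corollary}\label{fourier}
Assume that $V^{U^2} \neq 0$.
If $u \in U^1$ and $\varphi u$ is regular, then
\[
 \Theta_{\pi}(\varphi u)=\sum_{t \in T} \tau_t(\pi)\,
 \psi \bigl( \bar{t}\alpha(u) \bigr).
\]
\end{corollary}
\begin{proof}
Apply Proposition \ref{char} with $N=2$ and Lemma \ref{perm} with $i=1$.
On $V(1,t\varphi^{-1})$, the element $u$ acts by the scalar
$\psi(\bar{t}\alpha(u))$.
\end{proof}

\section{Transfer under LJLC}\label{Transfer}
In this section, we prove the main theorem.
Let $G'=\iGL_n(K)$.
We write $\varphi'$, $U'^i$ and $\alpha'$ for the objects defined above
with $(K,n)$ in place of $(D,m)$ and with the same $\zeta$.
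We use the LJLC in the following form.

\begin{theorem}[\cite{DKV}, \cite{Ba}]\label{LJLC}
There is a unique bijection $\JL_{D,m}$ from the isomorphism classes of
irreducible essentially square-integrable representations of $G$ to
those of $G'$ such that
\begin{equation}\label{rel}
 \Theta_{\pi}(g)=(-1)^{n-m}\Theta_{\JL_{D,m}(\pi)}(g')
\end{equation}
whenever $g \in G$ and $g' \in G'$ are regular and $f_g=f_{g'}$.
\end{theorem}

\begin{lemma}\label{match}
For each $u \in U^1$, there is $u' \in U'^1$ such that
$f_{\varphi u}=f_{\varphi' u'}$ and $\alpha(u)=\alpha'(u')$.
\end{lemma}
\begin{proof}
Write $f_{\varphi u}(X)=X^n+a_{n-1}X^{n-1}+\cdots+a_0$.
The elements $\varphi u$ and $u-1$ of $\fP$ are topologically nilpotent,
so their eigenvalues have positive valuation.
Hence all the $a_i$ lie in $\fp_K$, and
$a_0=-\zeta\varpi \Nrd(u)$ lies in $-\zeta\varpi(1+\fp_K)$.
Let $u'$ be obtained from $I_n$ by replacing the first row with
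\[
 -(\zeta\varpi)^{-1}(a_0,a_1,\ldots,a_{n-1}).
\]
Then $u' \in U'^1$, and $\varphi' u'$ is the companion matrix of
$f_{\varphi u}$.
Further, $\alpha(u)=-\alpha(u^{-1})$ is the reduction of
\[
 \Trd(\varphi^{-1})-\Trd \bigl( (\varphi u)^{-1} \bigr),
\]
and similarly for $\alpha'(u')$.
These agree, because $f_{\varphi}=f_{\varphi'}$ and
$f_{\varphi u}=f_{\varphi' u'}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{IT}}]\label{mainthm}
The equality $\JL_{D,m}(\pi_{D,m,\eta})=\pi_{K,n,\eta}$ holds for every
$\eta=(\zeta,\chi,c) \in \mu \times (k^{\times})^{\vee} \times
\bC^{\times}$.
\end{theorem}
\begin{proof}
By Proposition \ref{irr}, $\pi'=\pi_{K,n,\eta}$ is irreducible
supercuspidal and has a non-zero $U'^2$-fixed vector.
Let $(\pi,V)$ be the representation of $G$ with $\JL_{D,m}(\pi)=\pi'$,
and choose $N \geq 2$ with $V^{U^N} \neq 0$.
Let $u \in U^1$ with $\varphi u$ regular, and take $u'$ as in
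Lemma \ref{match}.
We apply Proposition \ref{char} to $\Theta_{\pi}(\varphi u)$ and
Corollary \ref{fourier} to $\Theta_{\pi'}(\varphi' u')$.
Then \eqref{rel} becomes
\begin{equation}\label{key}
 \tr \bigl( \varphi u \bigm| V^{U^N} \bigr)
 =(-1)^{n-m} \sum_{t \in T} \tau_t(\pi')\,
 \psi \bigl( \bar{t}\alpha(u) \bigr).
\end{equation}
Both sides depend only on $uU^N$, and the regular elements are dense.
So \eqref{key} holds for all $u \in U^1$.

We multiply \eqref{key} by $\psi(-\alpha(u))$ and average over the
finite group $U^1/U^N$.
On the left, the average of $\psi(-\alpha(u))\pi(u)$ is the projection
of $V^{U^N}$ onto $V(1,\varphi^{-1})$.
On the right, only $t=1$ survives.
Using \eqref{tau} for $G'$, we obtain
\begin{equation}\label{final}
 \tau_1(\pi)=(-1)^{n-m}\tau_1(\pi')=(-1)^{m-1}c \neq 0.
\end{equation}

In particular, $\Theta_{\pi}(\varphi u) \neq 0$ for some regular
$\varphi u$.
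Comparing \eqref{rel} at $(\varphi u,\varphi' u')$ and at
$(z\varphi u,z\varphi' u')$, we see that each $z \in \mu$ acts on $V$ by
the same scalar $\chi(\bar{z})$ as in $\pi'$.
Also by \eqref{final}, the finite-dimensional space $V(1,\varphi^{-1})$
is non-zero, so it contains an eigenvector of $\varphi$.
Write the eigenvalue as $(-1)^{m-1}c_1$, and put
$\eta_1=(\zeta,\chi,c_1)$.
Then $J$ acts on this vector by $\theta_{\eta_1}$.
Frobenius reciprocity gives a non-zero map $\pi_{D,m,\eta_1} \to \pi$,
which is an isomorphism since both sides are irreducible.
Now \eqref{tau} and \eqref{final} give $c_1=c$.
Therefore $\pi \simeq \pi_{D,m,\eta}$.
\end{proof}

\begin{remark}
The invariance of the endo-classes of simple supercuspidal
representations follows from Theorem \ref{mainthm} exactly as in
\cite[Section 5]{IT}.
The characterization of these representations by their conductor in
\cite[Proposition 1.3]{IT} is neither used nor reproved here.
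\end{remark}

\end{document}
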